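\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\bu{\mathbf{u}}
\def\bW{\mathbf{W}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\dist{\mathrm{dist}}

\title{Tensegrity frames and exponentially many positive solutions\\ to a singularly perturbed elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a competitive system of $\ell$ singularly perturbed Schr\"odinger equations with Dirichlet conditions in an arbitrary bounded smooth domain of $\rn$. Clapp, Salda\~na and Szulkin showed that it has at least $\ell$ nonnegative solutions for small $\eps$. We prove that it has at least $\exp\big(c(\eps|\log\eps|)^{-N}\big)$ of them whenever the coupling exponent $p$ is less than $\ell$, which is automatic for $N\ge4$. Up to the logarithm, no family of uniformly bounded, uniformly separated solutions can be larger. No symmetry and no restriction on the size of the couplings is needed. The spikes of our solutions form a self-stressed framework of cables and struts, carrying many short cables that can be inserted or omitted independently.
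\end{abstract}

\section{Introduction}

This paper is about the number of solutions to the system
\begin{equation}\label{eq:system}
\begin{cases}
-\eps^2\Delta u_i+u_i=\sum\limits_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H^1_0(\Omega),\quad u_i\ne0,\qquad i=1,\dots,\ell.
\end{cases}
\end{equation}
Here $\Omega\subset\rn$ is a bounded smooth domain, $N\ge2$, $\ell\ge2$, $p>1$, and $p<\frac N{N-2}$ if $N\ge3$. The coefficients satisfy $\mu_i:=\beta_{ii}>0$ and $\beta_{ij}=\beta_{ji}<0$ for $i\neq j$. Such systems describe mixtures of Bose--Einstein condensates in which each species attracts itself and repels the others. A solution is \emph{nonnegative} if all its components are. For $p\ge2$ the components are then positive, while for $p<2$ they may vanish on open sets \cite{tvy}.

Lin and Wei \cite{lw} described the least energy solutions in the cubic case: as $\eps\to0$, each component forms one spike. Clapp, Salda\~na and Szulkin \cite{css} asked whether the number of nonnegative solutions grows with $\ell$ in every domain. Using the category of configuration spaces, they found $\ell$ solutions of low energy. By contrast, the single equation has only one positive solution in a ball. Infinitely many solutions are known for two cubic equations that are symmetric under exchange of the components and compete strongly enough \cite{dww,nr}. For general coefficients and domains, $\ell$ is the best published lower bound known to us.

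We show that the true number is exponentially large. A nonradial solution in a ball generates a continuum of rotated copies, so we count in a way that ignores these. Let $\omega$ be the positive radial solution of $-\Delta\omega+\omega=\omega^{2p-1}$ in $H^1(\rn)$, and let $\omega_i:=\mu_i^{-1/(2p-2)}\omega$. We say that two solutions $\bu,\mathbf v$, extended by zero, are \emph{far apart} if
$$\|\bu-\mathbf v\circ g\|_\infty\ge\tfrac12\omega_1(0)\qquad\text{for every isometry $g$ of }\rn.$$

\begin{theorem}\label{thm:main}
Let $p<\ell$. There is $c>0$ such that, for all small $\eps$, the system \eqref{eq:system} has at least
$$\exp\big(c\,(\eps|\log\eps|)^{-N}\big)$$
nonnegative solutions that are pairwise far apart.
\end{theorem}

The condition $p<\ell$ holds for every admissible $p$ if $N\ge4$, or if $N=3$ and $\ell\ge3$. It also holds for the cubic system with three or more equations.

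Theorem \ref{thm:main} follows from a result which says that the number of solutions grows exponentially with the energy
$$\cJ_\eps(\bu):=\frac1{\eps^N}\int\Big(\frac12\sum_i(\eps^2|\nabla u_i|^2+u_i^2)-\frac1{2p}\sum_{i,j}\beta_{ij}|u_i|^p|u_j|^p\Big).$$

\begin{theorem}\label{thm:energy}
Let $p<\ell$. There are $c,E_0>0$ with the following properties.
\begin{itemize}
\item[$(i)$] If $\eps$ is small and $E_0\le E\le c(\eps|\log\eps|)^{-N}$, then \eqref{eq:system} has at least $e^{cE}$ nonnegative solutions that are pairwise far apart and satisfy $\cJ_\eps(\bu)\le E$ and $\|u_i\|_\infty\le2\omega_i(0)$.
\item[$(ii)$] If $\Omega$ is replaced by $\rn$ and $\eps=1$, the same is true for every $E\ge E_0$.
\end{itemize}
\end{theorem}

The next, elementary, statement shows that the power $N$ cannot be improved.

\begin{proposition}\label{prop:upper}
For small $\eps$, a family of solutions to \eqref{eq:system} that are pairwise far apart and satisfy $\|u_i\|_\infty\le2\omega_i(0)$ has at most $\exp(C\eps^{-N})$ elements.
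\end{proposition}

Thus the largest size $\mathfrak n(\eps)$ of such a family of nonnegative solutions satisfies $\log\mathfrak n(\eps)=\eps^{-N+o(1)}$. We do not know whether the logarithm in Theorem \ref{thm:main} can be removed, and we make no claim for $p\ge\ell$.

We now outline the proof. After rescaling, two spikes at distance $d$ attract with a force of order $e^{-d}$ if they belong to the same species, and repel with a force of order $e^{-pd}$ otherwise. A row of spikes of one species therefore acts as a \emph{cable}. A row in which the species repeat cyclically acts as a \emph{strut}, provided that $e^{-pd}$ dominates $e^{-\ell d}$. This is where $p<\ell$ enters. We first balance a planar wheel of cables and struts. To it we attach successively weaker masts and cables, until the structure encloses an $N$-dimensional region. We fill this region with a web that has about $(\eps|\log\eps|)^{-N}$ places for a short cable, and show that every choice of occupied places leads to a solution. The boundary of $\Omega$ only serves to confine the whole structure.

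Placing spikes along balanced networks goes back to Musso, Pacard and Wei \cite{mpw} and Ao, Musso, Pacard and Wei \cite{ampw}, who built sign-changing entire solutions of the scalar equation. Our wheel is modelled on the configuration of \cite{mpw}. Esposito, Figueroa, Pistoia and Vaira \cite{efpv} recently adapted that configuration to two strongly competing equations in $\rn$. They work in a symmetric class, and their hypotheses exclude variational couplings such as ours. Multi-bump solutions of systems with potentials are constructed in \cite{lww} and, for sublinear couplings, in \cite{gz}. Like \cite{gz}, we use minimization to deal with the lack of smoothness when $p<2$. For the scalar Neumann problem, Lin, Ni and Wei \cite{lnw} obtained a number of solutions of order $(\eps|\log\eps|)^{-N}$. The language of stresses and flexes is that of tensegrity theory \cite{cw}.

In Section \ref{sec:var} we reduce the problem to finite dimensions. In Section \ref{sec:int} we show that the reduced energy is, up to a small error, a sum of pair interactions. Section \ref{sec:frames} contains the geometry, and the main results are proved in Section \ref{sec:effect}.

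\section{The variational problem}\label{sec:var}

After rescaling we work with $\eps=1$ in $\Theta:=\eps^{-1}\Omega$, or in $\Theta:=\rn$. Functions are extended by zero, and $\|\cdot\|$ is the norm of $H^1(\rn)$. The energy is $\cJ=\cI+\cG$, where
$$\cI(\bu):=\sum_i\Big(\frac12\|u_i\|^2-\frac{\mu_i}{2p}\int|u_i|^{2p}\Big),\qquad\cG(\bu):=\frac1p\sum_{i<j}|\beta_{ij}|\int|u_i|^p|u_j|^p.$$

We use the following known facts \cite{gnn,k,w}. One has $\omega'<0$ for $r>0$, and as $r\to\infty$, $r^{(N-1)/2}e^r\omega(r)$ has a positive limit and $\omega'/\omega\to-1$. The operator $L:=-\Delta+1-(2p-1)\omega^{2p-2}$ has kernel spanned by the $\partial_n\omega$. Its quadratic form is coercive on the $L^2$-orthogonal complement of $\omega^{2p-1},\omega^{2p-2}\partial_1\omega,\dots,\omega^{2p-2}\partial_N\omega$.

Multiply these $N+1$ functions by a smooth radial cutoff that equals $1$ on a large ball. This gives $Z_0,\dots,Z_N$, supported in some ball $B_{R_0}$, with
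\begin{equation}\label{eq:coer0}
\langle L\varphi,\varphi\rangle+C\sum_n\Big(\int\varphi Z_n\Big)^2\ge c\|\varphi\|^2\qquad\text{for all }\varphi\in H^1(\rn).
\end{equation}
The radial solution $Y$ of $LY=Z_0$ is close to $-\omega/(2p-2)$, so $\int YZ_0<0$. Also $|Y|\le C\omega$.

A \emph{configuration} consists of $k$ spikes $a$, each with a species $i_a\in\{1,\dots,\ell\}$, a position $\xi_a\in\Theta$ and an amplitude parameter $t_a\in\mathbb R$. Set $p_{ab}:=1$ if $i_a=i_b$ and $p_{ab}:=p$ otherwise. We assume that
\begin{equation}\label{eq:sep}
p_{ab}|\xi_a-\xi_b|\ge T\ \ (a\ne b),\qquad\dist(\xi_a,\partial\Theta)\ge10T,\qquad|t_a|\le e^{-2T/3},\qquad T\ge K_0\log(2k),
\end{equation}
where $K_0$ is a large constant. We write
$$U_a:=\omega_{i_a}(\cdot-\xi_a),\qquad Z_{a,n}:=Z_n(\cdot-\xi_a),\qquad W_i:=\sum_{i_a=i}U_a,\qquad d_i(x):=\min_{i_a=i}|x-\xi_a|.$$

The notation $A\lesssim B$ means $|A|\le(kT)^CB$, with $C$ independent of $\eps$, $K_0$ and the configuration. We call $A$ \emph{negligible} if $A\lesssim e^{-(1+\sigma)T}$ for some fixed $\sigma>0$. The functions $U_a$ do not vanish on $\partial\Theta$, so a cutoff is needed when they enter a test function. The resulting errors are $\lesssim e^{-5T}$, and we omit them.

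\begin{lemma}\label{lem:min}
There is $r_*>0$ such that $\cJ$ has a unique minimizer among the $\bu\in H_0^1(\Theta)^\ell$ with $\|\bu-\bW\|\le r_*$ and
\begin{equation}\label{eq:constraint}
\int(u_{i_a}-U_a)Z_{a,0}=t_a,\qquad\int(u_{i_a}-U_a)Z_{a,n}=0\quad(1\le n\le N)\qquad\text{for all }a.
\end{equation}
It is nonnegative and, for some numbers $\lambda_{a,n}$, it solves
\begin{equation}\label{eq:EL}
-\Delta u_i+u_i+S_i=\mu_iu_i^{2p-1}+\sum_{i_a=i}\sum_n\lambda_{a,n}Z_{a,n},\qquad S_i:=\sum_{j\ne i}|\beta_{ij}|u_j^pu_i^{p-1}.
\end{equation}
Moreover, with $\phi:=\bu-\bW$,
\begin{itemize}
\item[$(i)$] $\|\phi\|+\|\phi\|_\infty+|\lambda|\lesssim e^{-T/2}$ and $u_i\le Ck^CW_i$;
\item[$(ii)$] $\int_{B_1(x)}S_i\lesssim\min\{e^{-d_i(x)},e^{-T+d_i(x)}\}$ for every $x$;
\item[$(iii)$] $\int W_i^{2p-2}\phi_i^2$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Existence.} From \eqref{eq:coer0} and a partition of unity we get
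\begin{equation}\label{eq:coer}
\|\varphi\|^2-(2p-1)\mu_i\int W_i^{2p-2}\varphi^2+C\sum_{i_a=i}\sum_n\Big(\int\varphi Z_{a,n}\Big)^2\ge c\|\varphi\|^2.
\end{equation}
Given $\delta>0$, for large $T$ and $i\neq j$ we have
$$|u_i|^{2p-2}\le W_i^{2p-2}+\delta+C_\delta|\phi|^{2p-2},\qquad|u_iu_j|^{p-1}\le\delta+C_\delta|\phi|^{2p-2}.$$
By Sobolev's inequality, $\cI''(\bu)$ satisfies an estimate like \eqref{eq:coer} throughout the ball if $r_*$ is small. Along a line with direction $(x',y')$, the function $|x|^p|y|^p$ has an absolutely continuous derivative, and its second derivative is at least $-2p^2|xy|^{p-1}|x'y'|$. Hence $\cJ$ is uniformly convex on the admissible set and has a unique minimizer there.

Let $\mathcal R_i:=\mu_i\big(W_i^{2p-1}-\sum_{i_a=i}U_a^{2p-1}\big)$. Every spike of species $i$ except the nearest one is at distance at least $\max\{d_i,T-d_i\}$ from $x$. So $\mathcal R_i\lesssim e^{-(2p-2)d_i-\max\{d_i,T-d_i\}}$, and
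$$\|\mathcal R_i\|_2+\|\mathcal R_i\|_\infty\lesssim e^{-(1/2+\sigma)T}\qquad\text{for some }\sigma>0.$$
Also $\cG(2\bW)\lesssim e^{-T}$, because $d_i+d_j\ge T/p$. We can make $\bW$ admissible by adding a combination of the $Z_{a,n}$ of size $\lesssim e^{-2T/3}$. Therefore the minimizer satisfies $\cJ(\bu)-\cI(\bW)\le(kT)^Ce^{-T}$. Since $\cG\ge0$ and $\int\phi_{i_a}Z_{a,n}\lesssim e^{-2T/3}$, Taylor's formula for $\cI$ gives $\|\phi\|\lesssim e^{-T/2}$. In particular the minimizer is interior, and it solves the Euler--Lagrange equations with multipliers $\lambda_{a,n}$.

\emph{Pointwise bounds.} Testing with $Z_{a,n}$ shows that the multipliers are small. The usual subcritical bootstrap then bounds $\bu$ in $C^1$, so $\|\phi\|_\infty$ is small and $u_i>0$ on the support of $Z_{a,n}$ when $i_a=i$. Testing with $u_i^-$ gives $\|u_i^-\|^2\le\mu_i\|u_i^-\|_{2p}^{2p}$. As $\|u_i^-\|_{2p}$ is small, $u_i\ge0$.

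Fix $\theta<1$ with $(2p-1)\theta>1$. Since $S_i\ge0$, comparison gives $u_i\le C\sum_{i_a=i}e^{-\theta|x-\xi_a|}$. Inserting this in \eqref{eq:EL} and convolving with the Green function of $-\Delta+1$ gives $u_i\le Ck^CW_i$. It follows that
$$S_i\lesssim\sum_{j\neq i}e^{-pd_j-(p-1)d_i}\lesssim e^{-T+d_i}.$$
Testing with $Z_{a,n}$ again yields $\lambda\lesssim e^{-T/2}$. The zero extension of $u_i$ is a subsolution of \eqref{eq:EL} in $\rn$. Testing it with a cutoff supported in $B_2(x)$ gives the other half of $(ii)$.

With $\gamma:=\min\{1,2p-2\}$, the equation for $\phi_i$ is
\begin{equation}\label{eq:phi}
-\Delta\phi_i+\phi_i-(2p-1)\mu_iW_i^{2p-2}\phi_i=O(|\phi_i|^{1+\gamma})+\mathcal R_i-S_i+\sum\lambda_{a,n}Z_{a,n}.
\end{equation}
Where $d_i\le T/2+1$, the last three terms are $\lesssim e^{-T/2}$, so the local $L^2$--$L^\infty$ estimate gives $\phi_i\lesssim e^{-T/2}$ for $d_i\le T/2$. Elsewhere $\phi_i\lesssim W_i\lesssim e^{-T/2}$. This proves $(i)$.

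\emph{The weighted bound.} Let $\chi:=\exp(-\eta(d_i-R_0)_+)$ with $0<\eta<p-1$ small. By $(ii)$, $\int\chi^2S_i\lesssim e^{-(1/2+\eta)T}$. Test \eqref{eq:phi} with $\chi^2\phi_i$ and apply \eqref{eq:coer} to $\chi\phi_i$. After absorbing $\int|\nabla\chi|^2\phi_i^2$ we obtain
$$\|\chi\phi_i\|^2\lesssim\|\phi\|_\infty^\gamma\|\phi\|^2+\|\mathcal R_i\|_2\|\phi\|+\|\phi\|_\infty\int\chi^2S_i+|\lambda|e^{-2T/3}+e^{-4T/3}.$$
The right side is negligible, and $W_i^{2p-2}\lesssim\chi^2$. This proves $(iii)$.
\end{proof}

Let $\cE(\xi,t)$ be the minimum value in Lemma \ref{lem:min}. By uniform convexity, $\bu$ and $\lambda$ depend continuously on $(\xi,t)$. The minimizer for one parameter value becomes admissible for a nearby one after adding a combination of the $Z_{a,n}$ of the order of the change. Comparing energies in both directions shows that $\cE$ is of class $C^1$, with
\begin{equation}\label{eq:dE}
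\partial_{t_a}\cE=\lambda_{a,0},\qquad\nabla_{\xi_a}\cE=-\sum_n\lambda_{a,n}\int Z_{a,n}\nabla u_{i_a}.
\end{equation}
The matrix $\big(\int Z_{a,n}\partial_{n'}u_{i_a}\big)_{n,n'\ge1}$ is close to a positive multiple of the identity. So \emph{at a critical point of $\cE$ all multipliers vanish, and $\bu$ solves the system.} If $\Theta=\rn$, then $\cE$ is invariant under isometries. In a bounded domain, the boundary pushes the configuration inward.

\begin{lemma}\label{lem:wall}
Fix $\delta>0$ small, depending on $\Omega$, and let $\eps$ be small. Suppose that $\bar x\in\Theta$, that $\dist(\bar x,\partial\Theta)=\delta/\eps$, and that all $\xi_a$ lie in $B_{\delta/(2\eps)}(\bar x)$. If $\mathbf n^*$ is the outer normal at the boundary point $x^*$ nearest to $\bar x$, then $\mathbf n^*\cdot\sum_a\nabla_{\xi_a}\cE>0$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:EL} by $\nabla u_i$, sum over $i$ and integrate. By \eqref{eq:dE},
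$$\sum_a\nabla_{\xi_a}\cE=\frac12\sum_i\int_{\partial\Theta}|\partial_{\mathbf n}u_i|^2\,\mathbf n.$$
The function $v:=\sum_iu_i$ is bounded, and it is bounded away from zero on the supports of the $Z_{a,n}$. Hence $-\Delta v+Cv\ge0$ in $\Theta$. We apply the weak Harnack inequality along a chain of unit balls in $B_{\delta/\eps}(\bar x)$, and then Hopf's barrier. This gives $|\partial_{\mathbf n}v|\ge e^{-C\delta/\eps}$ on $\partial\Theta\cap B_1(x^*)$, with $C$ independent of $\delta$.

There is $\delta_0>0$, depending only on $\Omega$, such that $\mathbf n\cdot\mathbf n^*\ge\frac12$ on $\partial\Theta\cap B_{\delta_0/\eps}(x^*)$. On the rest of the boundary, Lemma \ref{lem:min}$(i)$ and the gradient estimate give $|\nabla\bu|\le\eps^{-C}e^{-(\delta_0-2\delta)/\eps}$. The claim follows for small $\delta$.
\end{proof}

\section{The interaction between spikes}\label{sec:int}

For large $d$ we define the pair potentials. For equal species,
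$$V_{ii}(d):=-\mu_i\int\omega_i^{2p-1}(x)\,\omega_i(x-de_1)\,dx.$$
For $i\ne j$, consider the configuration in $\rn$ with $t=0$ and just two spikes $a,b$, of species $i,j$, at distance $d$. We set $V_{ij}(d):=\cE-\cI(\bW)$. This function is $C^1$, and $\cI(\bW)$ does not depend on $d$.

\begin{lemma}\label{lem:force}
There is $c_0>0$ such that $\partial_{t_a}\cE+c_0t_a\lesssim e^{-T}$. Moreover, with $i=i_a$ and up to a negligible error,
$$\nabla_{\xi_a}\cE=\sum_{b\ne a,\ i_b=i}\nabla_{\xi_a}V_{ii}(|\xi_a-\xi_b|)-\int S_i\nabla U_a.$$
\end{lemma}

\begin{proof}
Only spikes of species $i$ occur in this proof. Let $L_a$ be the translate of $L$ to $\xi_a$, and let $\psi:=u_i-U_a$. Then
\begin{equation}\label{eq:psi}
L_a\psi=\mu_i\sum_{b\ne a}U_b^{2p-1}-S_i+\sum_{b,n}\lambda_{b,n}Z_{b,n}+h,
\end{equation}
where $h:=\mu_i\big(u_i^{2p-1}-\sum_bU_b^{2p-1}-(2p-1)U_a^{2p-2}\psi\big)$.

Given $x$, let $a'$ be the nearest spike and put $\vartheta:=|\phi_i|+\sum_{b\ne a'}U_b$. Then $|u_i-U_{a'}|\le\vartheta\lesssim U_{a'}$. Expand $u_i^{2p-1}$ around $U_{a'}$, to second order if $a'=a$ and to first order otherwise. In the second case $U_a\le\vartheta$. In both cases
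$$hU_a\lesssim W_i^{2p-2}\vartheta^2+\sum_{b\ne a}U_a^pU_b^p.$$
We have $\sum_{b\neq a'}U_b\lesssim e^{-\max\{d_i,T-d_i\}}$. Together with Lemma \ref{lem:min}$(iii)$, this shows that $\int|h|U_a$ is negligible. So is the integral of $|\lambda_{b,n}Z_{b,n}|U_a$ for $b\ne a$. The first two terms on the right of \eqref{eq:psi}, multiplied by $U_a$, have integrals $\lesssim e^{-T}$.

Test \eqref{eq:psi} with $Y(\cdot-\xi_a)$. The left side becomes $t_a$, so $t_a-\lambda_{a,0}\int YZ_0\lesssim e^{-T}$. This is the first claim. Next test with $\nabla U_a$. The left side vanishes, so $\lambda_{a,n}\lesssim e^{-T}$ for $n\ge1$ and, up to a negligible error,
$$-\sum_n\lambda_{a,n}\int Z_{a,n}\nabla U_a=\mu_i\sum_{b\ne a}\int U_b^{2p-1}\nabla U_a-\int S_i\nabla U_a.$$
The left side differs from $\nabla_{\xi_a}\cE$ in \eqref{eq:dE} by $\lesssim e^{-2T/3}e^{-T/2}$.
\end{proof}

Fix a small $\sigma_0>0$. A pair $\{a,b\}$ is a \emph{bond} if $p_{ab}|\xi_a-\xi_b|<(1+\sigma_0)T$. We set
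$$\cE_0(\xi):=\sum_{\text{bonds}}V_{i_ai_b}(|\xi_a-\xi_b|),$$
and we impose the following condition.
\begin{itemize}
\item[$(H)$] If $\{a,b\}$ is a bond with $i_a\ne i_b$, then every other spike of species $i_a$ or $i_b$ is at distance at least $(\frac12+\sigma_0)T$ from the segment $[\xi_a,\xi_b]$.
\end{itemize}

\begin{proposition}\label{prop:add}
There is $\sigma>0$ such that, for large $K_0$, conditions \eqref{eq:sep} and $(H)$ imply
$$|\nabla_\xi(\cE-\cE_0)|\le e^{-(1+\sigma)T}.$$
\end{proposition}

\begin{proof}
Fix $a$, let $i=i_a$ and $j\ne i$, and put $S_{ij}:=|\beta_{ij}|u_j^pu_i^{p-1}$. For a bond $\{a,b\}$ with $i_b=j$, let $\bu^b$ and $S^b_{ij}$ refer to the configuration in $\rn$ that consists of $a$ and $b$ alone, with $t=0$. By Lemma \ref{lem:force}, applied to all these configurations, it suffices to show that
$$\int S_{ij}\nabla U_a-\sum_b\int S^b_{ij}\nabla U_a$$
is negligible. Define
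$$\cT_b:=\{x:|x-\xi_a|+|x-\xi_b|\le|\xi_a-\xi_b|+\sigma_1T\},$$
with $\sigma_1\le\sigma_0$ so small that $\cT_b$ lies within $\sigma_0T/4$ of $[\xi_a,\xi_b]$. Let $\sigma_*:=\frac14(1-\frac1p)$. As $\sigma_0$ is small, $|x-\xi_a|+|x-\xi_b|\le(1-2\sigma_*)T$ in $\cT_b$. By $(H)$ and Lemma \ref{lem:min}$(i)$,
\begin{equation}\label{eq:near}
|u_i-U_a|+|u_j-U_b|\lesssim e^{-T/2}\qquad\text{within }\sigma_0T/2\text{ of }[\xi_a,\xi_b].
\end{equation}
This estimate and Steps 1 and 2 apply to $\bu^b$ as well.

\emph{Step 1: outside the sets $\cT_b$.} We have $S_{ij}U_a\lesssim\sum(U_bU_{a'})^{p-1}U_bU_a$, summed over all $a'$ of species $i$ and all $b$ of species $j$. Here $U_bU_{a'}\lesssim e^{-T/p}$. The integral of $U_aU_b$ is $\lesssim e^{-(1+\sigma_0)T/p}$ if $\{a,b\}$ is not a bond. If it is a bond, the integral outside $\cT_b$ is $\lesssim e^{-(1/p+\sigma_1)T}$. So the integral of $S_{ij}U_a$ outside $\bigcup_b\cT_b$ is negligible.

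\emph{Step 2: the ends of $\cT_b$.} Let $0<\sigma_2\le\sigma_0/2$. On the part of $\cT_b$ where $|x-\xi_a|>(\frac12+\sigma_2)T$, we have $d_i\ge(\frac12+\sigma_2)T$ by $(H)$. By Lemma \ref{lem:min}$(ii)$, the integral of $S_{ij}U_a$ over this part is $\lesssim e^{-(1+2\sigma_2)T}$. On the part where $|x-\xi_b|>(\frac12+\sigma_2)T$, we have $|x-\xi_a|\le(\frac12-\sigma_*)T$. Hence $U_a\le2u_i$ by \eqref{eq:near}, so $S_{ij}U_a\le2u_jS_j$, and the same bound follows.

\emph{Step 3: the rest.} There remain the sets $\mathcal K_b\subset\cT_b$ on which both distances are at most $(\frac12+\sigma_2)T$. By $(H)$ they are disjoint. We claim that, for some $\sigma'>0$,
\begin{equation}\label{eq:claim}
u_i-u_i^b\lesssim e^{-\sigma'T}U_a,\qquad u_j-u_j^b\lesssim e^{-\sigma'T}U_b\qquad\text{on }\mathcal K_b.
\end{equation}
This implies $S_{ij}-S_{ij}^b\lesssim e^{-\min\{1,p-1\}\sigma'T}U_b^pU_a^{p-1}$ on $\mathcal K_b$, which finishes the proof.

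By symmetry it is enough to treat $u_i$. If $|x-\xi_a|\le(\frac12-\sigma_2)T$, then \eqref{eq:claim} follows from \eqref{eq:near}. Otherwise let $B:=B_{\rho T}(x)$, where $\rho\le\min\{\sigma_0/4,\sigma_*/2\}$ and $\sigma_2:=\rho/8$. For $y\in B$ we have
$$d_i(y)=|y-\xi_a|\in\big[(\tfrac12-2\rho)T,(\tfrac12+2\rho)T\big],\qquad|y-\xi_b|\le(\tfrac12-\sigma_*)T.$$
So $u_j-U_b$ and $u_j^b-U_b$ are $\lesssim e^{-\sigma_*T}U_b$ in $B$.

Let $b'$ be a spike of a third species. Then $|y-\xi_a|+|y-\xi_{b'}|\ge(\frac1p+\sigma'')T$ in $B$, with $\sigma''>0$ independent of $\rho$. This is clear if $\{a,b'\}$ is not a bond. If it is, the triangle $\xi_a\xi_b\xi_{b'}$ has an angle of at least $50^\circ$ at $\xi_a$, while $y-\xi_a$ has length about $T/2$ and is almost parallel to $\xi_b-\xi_a$.

Recall also that $U_b^pu_i^{p-1}\lesssim e^{-T+d_i}$. It follows that $w:=u_i-u_i^b$ solves
$$-\Delta w+w+|\beta_{ij}|U_b^p\big(u_i^{p-1}-(u_i^b)^{p-1}\big)=h\lesssim e^{-(1/2+\sigma'''-C\rho)T}\qquad\text{in }B,$$
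with $\sigma'''>0$ independent of $\rho$. The third term has the sign of $w$, so $-\Delta|w|+|w|\le|h|$. Since $w\lesssim e^{-T/2}$ on $\partial B$, comparison gives $w(x)\lesssim e^{-(1+\rho)T/2}$ for small $\rho$. As $e^{-(1/2+\rho/8)T}\lesssim U_a(x)$, this proves \eqref{eq:claim}.
\end{proof}

For $p<2$ the potential $V_{ij}$ is not given by a first order expansion. The following rough description is all we need.

\begin{lemma}\label{lem:pair}
As $d\to\infty$:
\begin{itemize}
\item[$(i)$] $V_{ii}^{(n)}(d)=-(-1)^n(c_i+o(1))\,\omega(d)$ for $0\le n\le3$, with $c_i>0$;
\item[$(ii)$] if $i\ne j$, then $\log V_{ij}(d)=-pd+O(\log d)$ and $cV_{ij}\le-V_{ij}'\le CV_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ follows by dominated convergence, since $(-\partial_1)^n\omega(x-de_1)/\omega(d)\to(-1)^ne^{x_1}$ and $2p-1>1$.

$(ii)$ Let $\xi_a=0$, $\xi_b=de_1$, $T=pd$ and $V=V_{ij}$. Now $\phi_i$ and $\phi_j$ are orthogonal to the respective $Z_n$. So $V\asymp\|\phi\|^2+\cG(\bu)$, where $\asymp$ denotes bounds with constants independent of $d$. Testing \eqref{eq:EL} with $\phi_i$ gives
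$$I_a:=\int S_iU_a=\int S_iu_i+\partial_i\cI(\bu)\phi_i\asymp\cG(\bu)+\|\phi_i\|^2,$$
and likewise for $I_b:=\int S_jU_b$. Hence $V\asymp I_a+I_b\lesssim e^{-T}$. Near the midpoint, $u_i\ge U_a/2$ and $u_j\ge U_b/2$, so also $e^{-T}\lesssim V$. This gives the first claim, and it shows that negligible terms are $o(V)$. By Lemma \ref{lem:force},
$$-V'=-\int S_i\,\partial_1U_a+o(V)\le CV.$$

For the lower bound let $\mathcal C:=\{x:x_1\le\max\{1,|x|/2\}\}$. Outside $\mathcal C$ we have $-\partial_1U_a\ge cU_a$. In $\mathcal C$ we have $U_b\le C\omega(d)e^{3|x|/4}$, so
\begin{equation}\label{eq:cone}
\int_{\mathcal C}S_iU_a\le C\int_{\mathcal C}U_a^pU_b^p\le C\omega(d)^p.
\end{equation}
If $\int_{\mathcal C}S_iU_a=o(V)$, then $-V'\ge cI_a-o(V)$. By symmetry the same holds with $I_b$, and we are done. This settles the first two of the following cases.

If $p<2$, then $|x|\le2\sigma_1T+2$ on $\mathcal C\cap\cT_b$. So $|x-\xi_b|>(\frac12+\sigma_2)T$ there, when $\sigma_1,\sigma_2$ are small. By Steps 1 and 2 above, $\int_{\mathcal C}S_iU_a$ is negligible.

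If $p=2$, then $N\le3$. Consider the set where $C'\log d\le x_1\le d/2$ and $|x-x_1e_1|^2\le x_1$. For large $C'$, Lemma \ref{lem:min}$(i)$ gives $u_i\ge U_a/2$ and $u_j\ge U_b/2$ on it. Hence $V\ge c\,\omega(d)^2\int_{C'\log d}^{d/2}s^{-(N-1)/2}ds$. The integral tends to infinity, so \eqref{eq:cone} is $o(V)$.

If $p>2$ and $\sigma_1$ is small, then $u_i/U_a$ and $u_j/U_b$ are exponentially close to $1$ on $\cT_b$. So $V\asymp\int U_a^pU_b^p$. Writing $x^*$ for the reflection of $x$ in $\{x_1=0\}$,
$$-V'+o(V)=\frac{|\beta_{ij}|}p\int_{x_1>0}|\partial_1U_a^p(x)|\,\big(U_b^p(x)-U_b^p(x^*)\big)\,dx.$$
The integrand is nonnegative. On $\mathcal D:=\{x_1\le d/2\}\setminus\mathcal C$ it is at least $cU_a^pU_b^p$, because $|x^*-\xi_b|\ge|x-\xi_b|+1$ there. Since $B_1(5e_1)\subset\mathcal D$, we have $\int_{\mathcal D}U_a^pU_b^p\ge c\,\omega(d)^p$. By \eqref{eq:cone} and the symmetry of $U_aU_b$ about $x_1=d/2$, it follows that $\int_{\mathcal D}U_a^pU_b^p\ge c\int U_a^pU_b^p$.
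\end{proof}

We define $\Lambda_{ij}(T)$ by $|V_{ij}(\Lambda_{ij}(T))|=e^{-T}$. These functions are $C^1$ and, for $i\ne j$,
\begin{equation}\label{eq:Lambda}
\Lambda_{ii}=T+O(\log T),\qquad\Lambda_{ii}'\to1,\qquad\Lambda_{ij}=\frac Tp+O(\log T),\qquad c\le\Lambda_{ij}'\le C.
\end{equation}

\section{The geometry of frames}\label{sec:frames}

Fix an integer $m\geq7$ with $\ell\cos(\pi/m)>p$. Put $\kappa:=2\sin(\pi/m)$ and $\zeta_j:=e^{2\pi\mathrm ij/m}\in\mathbb C=\mathbb R^2\subset\rn$. The \emph{wheel} has \emph{nodes} $\zeta_j$ and $2\zeta_j$. Its \emph{members} are the struts $[2\zeta_j,2\zeta_{j+1}]$, which form the rim, the inner cables $[\zeta_j,\zeta_{j+1}]$, and the spokes $[\zeta_j,2\zeta_j]$, which are also cables.

A \emph{frame} is obtained from the wheel by finitely many steps of two kinds.
\begin{itemize}
\item[$(C)$] Add a cable whose ends are interior points of existing cables. We call it a \emph{simple} cable.
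\item[$(M)$] If the frame spans $\mathbb R^q$ with $q<N$, add a \emph{mast}. It consists of a node $x=x_*+he_{q+1}$ with $h>0$, a strut $[x_*,x]$, and cables $[x_j,x]$, $j=0,\dots,q$. The points $x_*,x_0,\dots,x_q$ are interior points of existing cables, and $x_*$ is interior to the $q$-simplex with vertices $x_j$.
\end{itemize}
We require that members meet only as just described, and that each point of attachment is used once. We also require that, wherever members meet, the rays along them make pairwise angles greater than $60^\circ$. The wheel satisfies this.

Consider the wheel or one mast, with its points of attachment held fixed. Let $x^0$ be the actual positions of its nodes. Orient each member $\gamma$, and let $X_\gamma(x)$ be its vector when the nodes are at $x$. Set $a_\gamma:=|X_\gamma(x^0)|$, $s_\gamma:=1$ for cables, and $s_\gamma:=-1$ for struts. For vectors $f_\gamma\in\rn\setminus\{0\}$ define
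$$\Psi(x,f):=\sum_\gamma s_\gamma\big(f_\gamma\cdot X_\gamma(x)-a_\gamma|f_\gamma|\big).$$

\begin{lemma}\label{lem:kernel}
$\Psi$ has a critical point $(x^0,f^0)$, with critical value $0$, at which each $f^0_\gamma$ is a positive multiple of $X_\gamma(x^0)$. The kernel of the Hessian is spanned by $(0,f^0)$ and by infinitesimal rigid motions: all of them for the wheel, and those that fix $\mathbb R^q$ pointwise for a mast. The number $\Xi:=\sum s_\gamma a_\gamma|f_\gamma^0|$ is zero for the wheel and positive for a mast.
\end{lemma}

\begin{proof}
The equations for a critical point say that $X_\gamma=a_\gamma f_\gamma/|f_\gamma|$ and that the forces balance at each node. For the wheel take $|f^0_\gamma|=\kappa$ on the spokes and $|f_\gamma^0|=1$ on the other members. Then $\Xi=m(\kappa+\kappa-2\kappa)=0$. For a mast write $x_*=\sum c_jx_j$ with $c_j>0$ and $\sum c_j=1$. Take $f^0=c_j(x-x_j)$ on the cables and $f^0=x-x_*$ on the strut. Then $\Xi=\sum c_j|x_j-x_*|^2>0$.

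A vector $(\dot x,\dot f)$ is in the kernel if and only if
\begin{equation}\label{eq:ker}
\dot X_\gamma\perp X_\gamma,\qquad\dot f_\gamma-\frac{|f^0_\gamma|}{a_\gamma}\dot X_\gamma\in\mathbb RX_\gamma,\qquad\text{and the $\dot f_\gamma$ balance at each node.}
\end{equation}
The vectors in the statement lie in the kernel by invariance and homogeneity.

For a mast, \eqref{eq:ker} gives $\dot x\perp\mathbb R^{q+1}$. After subtracting a rotation that fixes $\mathbb R^q$, we have $\dot x=0$. The $q+2$ vectors $X_\gamma$ satisfy only one linear relation, so $\dot f\in\mathbb Rf^0$.

For the wheel, \eqref{eq:ker} splits into a planar part and one part for each normal direction. In a normal direction, take a Fourier mode $j$, with amplitudes $\alpha$ on the outer nodes and $\alpha'$ on the inner ones. With $\nu:=\sin^2(\pi j/m)/\sin^2(\pi/m)$, the balance equations read
$$(1-\nu/2)\alpha=\alpha',\qquad(1+\nu)\alpha'=\alpha.$$
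So either $\nu=0$ and $\alpha=\alpha'$, or $\nu=1$ and $\alpha=2\alpha'$. These are rigid motions.

In the plane, write $\dot X_\gamma=\mathrm i\theta_\gamma X_\gamma$ with $\theta_\gamma$ real. Going around the $j$-th quadrilateral,
$$(2\theta_j^{\rm rim}-\theta_j^{\rm in})(\zeta_{j+1}-\zeta_j)=\theta_{j+1}^{\rm sp}\zeta_{j+1}-\theta_j^{\rm sp}\zeta_j.$$
Hence $\theta_{j+1}^{\rm sp}=\theta_j^{\rm sp}=2\theta_j^{\rm rim}-\theta_j^{\rm in}$. After subtracting a rotation, $\theta^{\rm sp}=0$ and $\theta^{\rm in}=2\theta^{\rm rim}$. Pairing the balance equations with $\dot x$ gives
$$0=\sum_\gamma s_\gamma a_\gamma|f^0_\gamma|\theta_\gamma^2=2\kappa\sum_j(\theta_j^{\rm rim})^2.$$
So $\dot x$ is a translation and each $\dot f_\gamma$ is parallel to $X_\gamma$. Three pairwise nonparallel members meet at each node, so $\dot f\in\mathbb Rf^0$.
\end{proof}

A \emph{$q$-cage} of a frame in $\mathbb R^q$ is a map $\Gamma:[0,1]^q\to\mathbb R^q$, affine in each variable, with two properties.
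\begin{itemize}
\item $\|\varkappa^{-1}D\Gamma-O\|\le10^{-2}$ for some $\varkappa>0$ and some orthogonal matrix $O$.
\item The image of $\Gamma$ meets the frame exactly in the images of the $2^{q-1}$ edges parallel to the first axis. Each of these lies in the interior of a simple cable and meets no other member.
\end{itemize}
Given finite sets $I_1,\dots,I_{q-1}\subset(0,1)$, we can add a \emph{web} to a cage by steps of type $(C)$. For $j=2,\dots,q$, its cables of level $j$ are the segments
$$\Gamma\big(\{t_1\}\times\dots\times\{t_{j-1}\}\times[0,1]\times\{\epsilon_{j+1}\}\times\dots\times\{\epsilon_q\}\big),\qquad t_n\in I_n,\quad\epsilon_n\in\{0,1\}.$$
Their ends lie on cables of level $j-1$, where level $1$ means the edges of the cage. We may also add \emph{rungs}. A rung is the image of a segment parallel to the first axis that joins interior points of two neighbouring cables of level $q$. All new angles are within $3^\circ$ of a right angle.

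\begin{lemma}\label{lem:cage}
There is a frame that has an $N$-cage.
\end{lemma}

\begin{proof}
Add to the wheel two horizontal chords of the inner polygon, at heights $\pm\delta$ with $\delta$ small. The square $[-\delta,\delta]^2$ is a $2$-cage.

Suppose that a frame in $\mathbb R^q$, $q<N$, has a $q$-cage $\Gamma$. Let $o_1,\dots,o_q$ be the columns of $O$. Take finitely many points $\Gamma(t)$, with $t\in(0,1)^q$ and distinct values of $t_1$. We can pass a cable through each of them, in the direction $\partial_q\Gamma$ or $\partial_1\Gamma$ as we wish. For the first, use the web with $I_n=\{t_n\}$ for all $n$. For the second, replace $I_1$ by two values close to $t_1$ on either side, and add a rung. The webs for different points are disjoint.

Let $x_*$ be the image of the centre of the cube. For small $\delta$ put
$$x_j:=x_*+\delta o_j\quad(1\le j\le q),\qquad x_0:=x_*-\delta o_q-\frac\delta{10q}(o_1+\dots+o_{q-1}),\qquad h:=\frac\delta{10}.$$
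Then $x_*$ is interior to the simplex. Let $g:=\frac12(x_*+x_1)$. For $\delta'\ll\delta$, choose $2^q$ \emph{feet} within $o(\delta')$ of the vertices of the cube $g+\delta'[0,1]^q$. After small perturbations, all these points have distinct first parameters, and no two feet are collinear with $x_1$. Pass cables through them, in the direction $\partial_1\Gamma$ at $x_0$ and $x_q$, and in the direction $\partial_q\Gamma$ at the others. Now erect the mast. All new angles exceed $80^\circ$.

Join the feet by simple cables to distinct points of $[x_1,x]$ within $\delta'$ of its midpoint. These cables are almost vertical, so the angle condition holds, and they avoid the other members of the mast. Two of them could meet only if the line through their feet met the line through $x_1$ and $x$, that is, passed through $x_1$. So they are disjoint. Their points at heights $\delta'$ and $2\delta'$ are the corners of a $(q+1)$-cage if $\delta'$ is small, with the vertical direction as first variable.
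\end{proof}

\section{The effect of the frame}\label{sec:effect}

We will find critical points with the following form of Wa\.zewski's principle, cf.\ \cite{c}.

\begin{lemma}\label{lem:box}
Let $\cM$ be a compact smooth manifold, possibly with boundary, and let $D_1,\dots,D_J$ be closed Euclidean balls centred at $0$. Let $F$ be a $C^1$ function on $\cM\times\prod D_j$. Assume that its outer normal derivative is positive on $\partial\cM\times\prod D_j$, and that for each $j$ the function $z_j\cdot\nabla_{z_j}F$ has a fixed nonzero sign on the face $z_j\in\partial D_j$. Then $F$ has a critical point.
\end{lemma}

\begin{proof}
If not, approximate $-\nabla F$ by a smooth field along which $F$ decreases at a uniform rate and which crosses all faces strictly. Let $D^-$ be the product of the balls with negative sign. Every orbit leaves in finite time, it does so through $\partial D^-$, and the exit time is continuous. Starting the orbits on a slice $\{\mathrm{pt}\}\times D^-$, we obtain a retraction of $D^-$ onto $\partial D^-$. This is impossible.
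\end{proof}

Let $R$ be large and put $T_0:=K\log R$. In the bounded case we assume that $RT_0\le c/\eps$ with $c$ small. The constants are fixed in the order $A$, $C_0$, $m_1$, $m_2$, the frames, $\sigma_0$, $\sigma$, $M$, $K$. The first two appear in the proof of Proposition \ref{prop:crit} and depend only on the $V_{ij}$. The symbol $o(1)$ refers to $R\to\infty$.

\medskip\noindent\textbf{The choice of the wheel.}
To leading order, the equilibrium of the wheel is invariant under dilations. We break this invariance by choosing $m$ suitably. Let $h_m:=\log(1/\kappa)$ and
$$\overline\Lambda:=\frac1\ell(\Lambda_{12}+\Lambda_{23}+\dots+\Lambda_{\ell1}),\qquad\varrho_m(T):=\frac{\Lambda_{11}(T)+\Lambda_{11}(T+h_m)}{\overline\Lambda(T)}=2p+O\Big(\frac{\log T}T\Big).$$
Fix admissible $m_1<m_2$ with $\Delta:=h_{m_2}-h_{m_1}\ge12(2p+4)C_0$. By \eqref{eq:Lambda},
$$\varrho_{m_2}(T)-\varrho_{m_1}(T)=(p+o(1))\Delta/T.$$
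So $|\varrho_m(T_0)-\varrho_m(2T_0)|\ge p\Delta/(5T_0)$ for some $m\in\{m_1,m_2\}$. Take this $m$, and let $\varrho$ be the mean of the two values. Then
\begin{equation}\label{eq:sign}
(\varrho_m(T)-\varrho)\overline\Lambda(T)\ \text{ has modulus at least $\Delta/11$, and opposite signs, at $T=T_0$ and $T=2T_0$.}
\end{equation}
For each of $m_1,m_2$ we fix a frame with an $N$-cage $\Gamma$. All later constants are chosen to serve both.

\medskip\noindent\textbf{The spikes.}
Choose $\sigma_0$ so small that $1+3\sigma_0$ is less than $\ell\cos(\pi/m)/p$, less than $2\cos(\pi/m)$, and less than $2\sin(\alpha/2)$. Here $\alpha>60^\circ$ is a lower bound for all angles in the frame and in webs. Let $\sigma\le\sigma_0/2$ be as in Proposition \ref{prop:add}.

Put $h:=M/R$ and $I:=h\mathbb Z\cap[\frac14,\frac34]$, and add to the frame the web with all $I_n=I$. Let $\mathcal B$ be the set of rungs $\Gamma([t,t+he_1])$ with $t,t+he_1\in I^N$ and $t_1/h$ even. Then $\#\mathcal B\ge c(R/M)^N$. Fix any $\Sigma\subset\mathcal B$ and add the rungs in $\Sigma$.

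We divide the members into \emph{stages} $\nu=0,\dots,S$, in the order of construction. The wheel is stage $0$. Each step of the frame is a stage, then each level of the web, and last the rungs. The number $S$ does not depend on $M$ or $R$. The wheel and the masts are the \emph{nodal} stages. Set $\tau_\nu:=1+\nu\sigma/(2S)$.

A member $\gamma$ of stage $\nu$ and length $a_\gamma$ is replaced by a chain of spikes with
$$n_\gamma=p_\gamma a_\gamma R/\tau_\nu+O(1)$$
\emph{links}, where $p_\gamma=1$ for cables and $p_\gamma=p$ for struts. The rim is an exception: there we take $n_\gamma=\varrho\kappa R+O(1)$. All spikes of a cable have species $1$. On a strut, $n_\gamma$ is a multiple of $\ell$ and the species are $1,2,\dots,\ell,1,2,\dots,\ell,1$, running in the same sense all around the rim. An end attached to an earlier cable $\gamma'$, at the fraction $\vartheta$ of its length, is identified with spike number $\lfloor\vartheta n_{\gamma'}\rfloor$ of $\gamma'$. There are $k\le CR^N$ spikes. For a link $e$, we write $V_e$ and $\Lambda_e$ for the functions belonging to its two species.

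\medskip\noindent\textbf{A Lagrangian.}
We use the following \emph{free variables}:
\begin{itemize}
\item the amplitudes $t_a$ and the positions of the nodes;
\item for each member of a nodal stage, a vector $P_\gamma\ne0$ and one vector $y_e$ per link;
\item for each simple cable, one vector $\eta_e$ per link, with $\sum_e\eta_e=0$.
\end{itemize}
They determine the positions $\xi$ stage by stage. Let $X_\gamma$ now be the vector from the first to the last spike of $\gamma$. Its links are the vectors
$$y_e+\frac1{n_\gamma}\Big(X_\gamma-\sum_{e'}y_{e'}\Big)\quad\text{in a nodal stage},\qquad\frac{X_\gamma}{n_\gamma}+\eta_e\quad\text{for a simple cable}.$$
In these two cases we put, respectively,
$$\cL_\gamma:=\sum_eV_e(|y_e|)+s_\gamma P_\gamma\cdot\Big(X_\gamma-\sum_ey_e\Big),\qquad\cL_\gamma:=\sum_eV_{11}\Big(\Big|\frac{X_\gamma}{n_\gamma}+\eta_e\Big|\Big).$$
Finally, with the links as the bonds in $\cE_0$, let
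$$\cL:=\sum_\gamma\cL_\gamma+(\cE-\cE_0)(\xi,t).$$
At a critical point of $\cL$, the derivative in $P_\gamma$ gives $\sum_ey_e=X_\gamma$. On the manifold where these equations hold, $\cL=\cE$ and $(\xi,t)$ varies freely. So critical points of $\cL$ yield critical points of $\cE$.

\medskip\noindent\textbf{A box.}
We parametrize the free variables by a product as in Lemma \ref{lem:box}. We write $\hat P:=P/|P|$, and we identify normal hyperplanes with $\mathbb R^{N-1}$ by smooth families of isometries.
\begin{itemize}
\item $(\bar x,Q)\in\cM:=\{\bar x\in\Theta:\dist(\bar x,\partial\Theta)\ge\delta/\eps\}\times SO(N)$, with $\delta$ as in Lemma \ref{lem:wall}. If $\Theta=\rn$, we take $\bar x=0$.
\item $T\in[T_0,2T_0]$, and $t_a=e^{-3T/4}t_a'$ with $|t_a'|\le1$.
\item Each nodal stage $\nu$ has a radius $r$. It is $T_0^{-2/3}$ for the wheel, and for a mast it is the square root of the preceding radius. Let $z=z^++z^-$, where $z^\pm$ lie in the positive and negative spaces of the Hessian $H$ of $\Psi$, and $|z^\pm|\le r$. Let $|\theta|\le r^{3/2}$ for a mast and $\theta=0$ for the wheel. With $(x,f):=(x^0,f^0)+z$, the nodes are placed at $\bar x+RTQx$, and
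$$P_\gamma:=e^{-\tau_\nu(1+\theta)T}Qf_\gamma.$$
\item In a nodal stage, $y_e=\big(\Lambda_e(-\log|P_\gamma|)+\alpha_e\big)\hat P_\gamma+v_e$, with $|\alpha_e|\le A$, $v_e\perp P_\gamma$ and $|v_e|\le1$.
\item For a simple cable, $\eta_e=\alpha_e\hat X_\gamma+v_e$ with $v_e\perp X_\gamma$. Here $\sum\alpha_e=0$, $\sum v_e=0$, $\sum\alpha_e^2\le R^{-4}$ and $\sum|v_e|^2\le R^{-4}$.
\end{itemize}

This parametrization is a submersion onto the free variables, once translations are included when $\Theta=\rn$. It suffices to check this for the nodes and the $P_\gamma$. Apply $Q^{-1}$ to their variations, and divide by $RT$ and $e^{-\tau_\nu(1+\theta)T}$ respectively. As $R\to\infty$, the variations of $z$ give the complements of the kernels in Lemma \ref{lem:kernel}. Those of $T$ and the $\theta$ give the vector $(0,f^0)$ of each stage, and those of $(\bar x,Q)$ give the rigid motions of the whole frame. A rotation that fixes $\mathbb R^q$ does not move the stages before the mast built on $\mathbb R^q$. So, by induction on the stage, these variations span everything.

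Let $\widetilde\Gamma$ be the map, affine in each variable, whose corners are the spikes that correspond to the corners of $\Gamma$.

\begin{lemma}\label{lem:geom}
The following hold throughout the box.
\begin{itemize}
\item[$(i)$] Consider a member of the frame, and let $r$ be the radius of the last nodal stage not later than it. Its spike number $j$ lies within $CRTr$ of $\bar x+RTQx$, where $x$ is the point at the fraction $j/n_\gamma$ of the member.
\item[$(ii)$] The spikes of a web cable or rung $\Gamma([t,t'])$ lie within $C_2T$ of equally spaced points of $\widetilde\Gamma([t,t'])$. The constant $C_2$ does not depend on $M$.
\item[$(iii)$] Conditions \eqref{eq:sep} and $(H)$ hold with $T':=(1-\sigma/8)T$ in place of $T$, and the bonds are exactly the links.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Lambda}, the links of a nodal member are $X_\gamma/n_\gamma+O(\log T)$. The spikes of a simple cable are equally spaced up to $o(1)$. Induction on the stage gives $(i)$. Since $\widetilde\Gamma$ is affine in each variable, and each rounding of an index costs $O(T)$, induction on the level gives $(ii)$. By $(i)$, $D\widetilde\Gamma=RT(QD\Gamma+o(1))$. So each link of stage $\nu$ has length $(\tau_\nu+o(1))T/p_\gamma$ and, up to $o(1)$, the direction of its member rotated by $Q$. For rungs there is an additional relative error $O(1/M)$. In particular all links are bonds. In the rest of the proof we suppress these small errors.

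Spikes on members that do not meet are at distance at least $3T$. For the frame this follows from $(i)$. Disjoint members of the web are at distance at least $h$ in the parameter cube, so their spikes are at distance at least $cMT-2C_2T$. The web also stays away from the part of the frame outside the edges of the cage.

Two spikes on one cable that are not linked are at distance at least $2T$. Two spikes on one strut, or on adjacent struts of the rim, that are $j$ links apart are at distance at least $j\cos(\pi/m)T/p$. If they have the same species, then $j\ge\ell$.

It remains to consider spikes on two rays from a junction, at least one of which is a cable. If their distances from the junction are $s$ and $s'$, their mutual distance is at least $2\sin(\alpha/2)\min\{s,s'\}$. Always $s,s'\ge T/p$. If the species agree, then both are $1$, and $s,s'\ge T$ because $\ell>p$. By the choice of $\sigma_0$, no pair other than a link is a bond.

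For $(H)$, take a link of a strut and another spike of one of its two species. If this spike is on the same or an adjacent strut, it is at least $\ell-1$ links away. Its distance is then at least $\frac{\ell-1}\ell(1+3\sigma_0)T$. If it is on a cable that meets the strut, its distance is at least $\frac{\sqrt3}2T$. The remaining conditions in \eqref{eq:sep} hold because $K$ is large and $RT_0\le c/\eps$.
\end{proof}

\begin{proposition}\label{prop:crit}
For large $R$ and every $\Sigma\subset\mathcal B$, the function $\cL$ has a critical point in the box.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:box}. The function $\cL-\cE$ is invariant under translations and does not depend on $t$. So Lemma \ref{lem:wall} gives the condition on $\partial\cM$, and Lemma \ref{lem:force} gives it on the faces $t_a'=\pm1$. If $\Theta=\rn$, the derivative in $\bar x$ vanishes identically.

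Every other coordinate belongs to a stage, with $T$ belonging to stage $0$. Let $\cL^\nu$ be the sum of the $\cL_\gamma$ of stage $\nu$. It does not depend on the coordinates of later stages. Put $\sigma':=\sigma/(8S)$. The derivatives of $\xi$, $y_e$, $\eta_e$, $\hat P_\gamma$ and $\log|P_\gamma|$ with respect to these coordinates are at most $R^C$, with $C$ independent of $K$. Hence, for large $M$, the derivatives of $\cL^\nu$ are at most $R^Ce^{-(\tau_\nu-\sigma')T}$. By Proposition \ref{prop:add} and Lemma \ref{lem:force}, those of $\cE-\cE_0$ are at most $R^Ce^{-(1+3\sigma/4)T}$.

We show that, on each face of stage $\nu$, the function $\cL^\nu$ satisfies the sign condition with modulus at least $R^{-C}e^{-(\tau_\nu+\sigma')T}$. As $T\ge K\log R$, this dominates the later stages and $\cE-\cE_0$ when $K$ is large.

\emph{Simple cables.} Let $d:=|X_\gamma|/n_\gamma$. By Lemma \ref{lem:pair}$(i)$ and $\sum\alpha_e=0$,
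$$\sum_e\alpha_e\partial_{\alpha_e}\cL_\gamma=V_{11}''(d)\sum_e\alpha_e^2+O\big(|V_{11}(d)|R^{-6}\big),\qquad\sum_ev_e\cdot\nabla_{v_e}\cL_\gamma\ge\frac{c|V_{11}(d)|}d\sum_e|v_e|^2.$$
Since $V_{11}''<0$, both faces are as required.

\emph{Links of nodal stages.} We have
$$\partial_{\alpha_e}\cL_\gamma=s_\gamma\big(|V_e'(|y_e|)|\,\hat y_e\cdot\hat P_\gamma-|P_\gamma|\big),\qquad v_e\cdot\nabla_{v_e}\cL_\gamma=s_\gamma|V_e'(|y_e|)|\frac{|v_e|^2}{|y_e|}.$$
By Lemma \ref{lem:pair} we can fix $A$ so that $|V_e'|\le\frac12|P_\gamma|$ for $\alpha_e=A$ and $|V_e'|\ge2|P_\gamma|$ for $\alpha_e=-A$. This settles these faces. For all $|\alpha_e|\le A$, the ratio $|V_e'|/|P_\gamma|$ lies between two positive constants.

At fixed $\alpha_e$ and $|v_e|$, the function $\cL_\gamma$ depends on $P_\gamma$ only through $|P_\gamma|$ and $P_\gamma\cdot X_\gamma$. Since $\Lambda_e'$ is bounded, differentiation gives
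\begin{equation}\label{eq:dP}
\nabla_{P_\gamma}\cL_\gamma=s_\gamma\big(X_\gamma-(\Lambda_\gamma+\vartheta_\gamma n_\gamma)\hat P_\gamma\big),\qquad\Lambda_\gamma:=\sum_e\Lambda_e(-\log|P_\gamma|),\qquad|\vartheta_\gamma|\le C_0.
\end{equation}
Here $C_0\ge1$ depends only on the $V_{ij}$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:length}
\Lambda_\gamma=RTa_\gamma(1+\theta)+O(R\log T).
\end{equation}

\emph{The variables $z^\pm$.} By Lemma \ref{lem:geom}$(i)$, the points of attachment of a mast are within $O(RTr^2)$ of their ideal positions. So \eqref{eq:dP} and \eqref{eq:length} give, for the wheel and for the masts,
$$\nabla_z\cL^\nu=RTe^{-\tau_\nu(1+\theta)T}\big(Hz+o(r)\big).$$
As $\pm Hz\cdot z^\pm\ge cr^2$ when $|z^\pm|=r$, these faces are as required.

\emph{The variable $\theta$ of a mast.} We have $\Psi(x,f)=O(r^2)$ and $\log T/T=O(r^2)$. Therefore
$$\partial_\theta\cL^\nu=-\tau_\nu T\sum_\gamma P_\gamma\cdot\nabla_{P_\gamma}\cL_\gamma=\tau_\nu RT^2e^{-\tau_\nu(1+\theta)T}\big(\Xi\theta+O(r^2)\big).$$
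Since $\Xi>0$, this has the sign of $\theta$ when $|\theta|=r^{3/2}$.

\emph{The variable $T$.} For the wheel, $P_\gamma=e^{-T}Qf_\gamma$ and $X_\gamma=RTQX_\gamma(x)$. By \eqref{eq:dP},
$$e^T\partial_T\cL^0=\sum_\gamma s_\gamma|f_\gamma|\big(\Lambda_\gamma-R(T-1)a_\gamma+\vartheta_\gamma n_\gamma\big)-R(T-1)\Psi(x,f).$$
The last term is $O(RTr^2)=o(R)$. By \eqref{eq:length} and \eqref{eq:Lambda}, replacing $f$ by $f^0$ in the sum, including inside $\Lambda_\gamma$, costs $O(Rr\log T)=o(R)$. The terms with $a_\gamma$ then cancel, because $\Xi=0$. Inserting the values of $|f^0_\gamma|$ and $n_\gamma$, we obtain
$$\frac{e^T\partial_T\cL^0}{m\kappa R}=\Lambda_{11}(T)+\Lambda_{11}(T+h_m)-\varrho\overline\Lambda(T)+\vartheta,\qquad|\vartheta|\le(2p+4)C_0\le\frac\Delta{12}.$$
By \eqref{eq:sign}, this has opposite signs at $T_0$ and $2T_0$, and its modulus there is bounded away from zero.
\end{proof}

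\begin{proof}[Proof of Theorem \ref{thm:energy}]
For each $\Sigma\subset\mathcal B$, Proposition \ref{prop:crit} gives a critical point of $\cE$, and hence a nonnegative solution $\bu^\Sigma$. It is uniformly within $o(1)$ of its sum of spikes. Every species occurs on the rim, so no component vanishes. Moreover, $\|u_i^\Sigma\|_\infty\le2\omega_i(0)$ and $\cJ(\bu^\Sigma)\le C_3R^N$.

We claim that, for fixed $\Sigma$, there are at most $(CR^N)^{2^N}$ sets $\Sigma'$ such that $\bu^\Sigma$ and $\bu^{\Sigma'}$ are not far apart. Indeed, for such a $\Sigma'$, move $\bu^{\Sigma'}$ by a suitable isometry. Then every spike of species $1$ of either solution is at bounded distance from one of the other. In particular, the $2^N$ corners of the map $\widetilde\Gamma'$ of $\bu^{\Sigma'}$ are at bounded distance from spikes of $\bu^\Sigma$. There are at most $(CR^N)^{2^N}$ ways to choose these spikes, and each choice determines $\widetilde\Gamma'$ up to a bounded error.

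Now consider the point $\widetilde\Gamma'(t+\frac h2e_1)$ associated with a rung in $\mathcal B$. By Lemma \ref{lem:geom}, if the rung belongs to $\Sigma'$, this point lies within $CT_0$ of a spike of species $1$, with $C$ independent of $M$. Otherwise it is at distance at least $cMT_0$ from all spikes. For large $M$, the spikes of $\bu^\Sigma$ and the choice of corners therefore determine $\Sigma'$. This proves the claim.

Choosing solutions one at a time, we find at least
$$2^{\#\mathcal B}(CR^N)^{-2^N}\ge e^{cR^N}$$
of them that are pairwise far apart. Take $R:=(E/C_3)^{1/N}$. It is large if $E\ge E_0$. In the bounded case, the restriction $RT_0\le c/\eps$ holds when $E\le c(\eps|\log\eps|)^{-N}$, after decreasing $c$.
\end{proof}

Theorem \ref{thm:main} is the case $E=c(\eps|\log\eps|)^{-N}$ of Theorem \ref{thm:energy}$(i)$.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By the gradient estimate, the rescaled solutions, extended by zero, have a Lipschitz constant that does not depend on $\eps$. Round their values to multiples of $\eta$ at the $O(\eta^{-N}\eps^{-N})$ points of $\eta\mathbb Z^N\cap\Theta$. Two solutions with the same rounded values differ by at most $C\eta$. So they are not far apart if $\eta$ is small and fixed. There are at most $\exp(C\eps^{-N})$ possible lists of rounded values.
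\end{proof}

\end{document}
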